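\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\End}{End}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sab}{\mathrm{Sab}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{Formal loops, Sabinin algebras and bialgebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: primary 17D99, secondary 16T10, 17B50, 20N05.}

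\begin{abstract}
We extend non-associative Lie theory from fields of characteristic zero to
arbitrary commutative rings.

We give a complete set of identities, with integer coefficients, for the
primitive operations of Shestakov and Umirbaev, take it as the definition of a
Sabinin algebra, and prove the Poincar\'e--Birkhoff--Witt theorem for flat
modules. Over any commutative ring, formal loops (given by divided power series)
are equivalent to the Sabinin algebras that are direct summands of their
enveloping algebras. These include all Sabinin algebras on projective modules.

Over a field of characteristic $p$ we introduce restricted Sabinin algebras and
show that they are equivalent to the irreducible cocommutative bialgebras of
height at most one. The equivalence extends to no larger class of bialgebras.
Every finite-dimensional restricted Sabinin algebra is tangent to a loop given
by ordinary power series, and satisfies Ado's theorem.
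\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic zero a formal group, its Lie algebra and its Hopf
algebra of distributions determine each other. This picture does not depend on
associativity. Sabinin and Mikheev \cite{SM87} found the tangent structure of a
local analytic loop, now called a Sabinin algebra. It consists of a family of
brackets and a family of symmetric operations, the multioperator. Shestakov and
Umirbaev \cite{SU02} constructed such operations on the primitive elements of a
non-associative bialgebra, and P\'erez-Izquierdo \cite{Pe07} built the enveloping
bialgebras. Mostovoy and P\'erez-Izquierdo \cite{MP10} then proved that formal
loops, irreducible cocommutative bialgebras and Sabinin algebras form equivalent
categories.

That theorem assumes a field of characteristic zero, and the assumption is
present already in the definitions: a formal map acts on distributions through
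an exponential series, and the multioperator is an average over symmetric
groups. The subsequent accounts \cite{MPS14a,MPS14b} keep this setting, and we
know of no version of the correspondence outside it. Clearing denominators does
not help, since in characteristic $p$ the brackets and a symmetric multioperator,
however chosen, lose information (Proposition~\ref{prop:multi}). One has to keep
all the Shestakov--Umirbaev operations. For these, as noted in \cite{MPS14a}, a
complete set of axioms was not known even in characteristic zero.

The purpose of this paper is to remove the assumption on the ground ring. We give
three families of identities with integer coefficients
(Definition~\ref{def:sab}) and prove that they imply all identities of the
Shestakov--Umirbaev operations over every commutative ring
(Theorem~\ref{thm:free}). Formal loops are defined as in \cite{MP10}, by linear
maps on a symmetric algebra; in coordinates they are divided power series. Our
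main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{Over any commutative ring, the functor from formal loops to Sabinin
algebras is fully faithful. A Sabinin algebra comes from a formal loop if and
only if it is a direct summand of its enveloping algebra. This is always the
case for projective modules, and for all modules if the ring contains $\Q$.}
\end{quote}
In particular, the two categories are equivalent over every field. The condition
in the theorem cannot be dropped in general, even for Lie algebras.

In characteristic $p$ the bialgebra of distributions has more primitive elements
than the tangent vectors, so the description of bialgebras by their primitive
elements is a separate question. We define restricted Sabinin algebras and prove
that they are equivalent to the irreducible bialgebras of height at most one
(Theorem~\ref{thm:MM}). For associative bialgebras this is the theorem of Milnor
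and Moore \cite{MM65}; the problem of extending it to other types of bialgebras
was posed by Loday \cite[Section~12]{Lo11}. The bound on the height is exact. We
do not classify bialgebras of greater height, but we show that no structure on
the tangent space gives an equivalence for them
(Proposition~\ref{prop:nofunctor}).

Several ideas are borrowed. The identities for the brackets are those of
\cite{SM87}, and the presentation of the enveloping algebra as a quotient of the
tensor algebra comes from \cite{Pe07}. The use of the Koszul complex in the
Poincar\'e--Birkhoff--Witt theorem is in the spirit of \cite{BG96}; for Lie
algebras over rings see \cite{Hi69}. The treatment of the $p$-map follows
Jacobson \cite{Ja62}. The main new ingredients are the identity (S3) below, which
takes the place of the multioperator, and the class of differentiable coalgebra
morphisms, which takes the place of the exponential.

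The paper is organized as follows. Section~2 contains the axioms. In Section~3 we
construct the enveloping bialgebra, prove the Poincar\'e--Birkhoff--Witt theorem
and describe free Sabinin algebras. Section~4 establishes the correspondence with
formal loops, and Section~5 the correspondence with bialgebras in characteristic
$p$. In Section~6 we consider loops given by ordinary power series, Ado's theorem
and some examples.

\section{Sabinin algebras over a commutative ring}

Throughout, $k$ is a commutative ring. Algebras are unital and need not be
associative. Coalgebras are coassociative and cocommutative, and have a
distinguished group-like element $1$, which morphisms preserve. A bialgebra is a
coalgebra with a product that is a coalgebra morphism and has $1$ as its unit.

\subsection{Division}

Let $\delta_n\colon C\to C^{\otimes n}$ be the iterated coproduct followed by
$(\Id-1\epsilon)^{\otimes n}$. We call $C$ \emph{irreducible} if each element is
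annihilated by $\delta_n$ for all large $n$. For a bialgebra over a field this is
the usual notion. The tensor algebra $T(V)$ and the symmetric algebra $k[V]$ of a
module $V$, with $V$ primitive, are irreducible, and so are tensor products and
quotients of irreducible coalgebras. If $C$ is irreducible, any linear map from
$C$ to an associative algebra that sends $1$ to $1$ is invertible under
convolution, since the geometric series for the inverse is finite on each element.

\begin{lemma}\label{lem:div}
Let $C$ be an irreducible coalgebra, $A$ an algebra and $f,g\colon C\to A$ linear
maps with $f(1)=1$. There is a unique linear map $h\colon C\to A$ such that
\[ g(c)=\sum f(c_{(1)})\cdot h(c_{(2)}). \]
If $A$ is a bialgebra, $f$ is a coalgebra morphism and
$\Delta g(c)=\sum g(c_{(1)})\otimes f(c_{(2)})+f(c_{(1)})\otimes g(c_{(2)})$,
then the values of $h$ are primitive.
\end{lemma}
\begin{proof}
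The map $C\to\End(A)$ that sends $c$ to the left multiplication by $f(c)$ is
invertible under convolution. This proves the first claim. Under the additional
assumptions both $\Delta h$ and $h\otimes1+1\otimes h$ solve the same equation,
for the maps $\Delta f$ and $\Delta g$ with values in $A\otimes A$. Hence they
coincide.
\end{proof}

\subsection{The axioms}

Let $V$ be a module and $T=T(V)$. The product of $T$ is written as juxtaposition,
a \emph{word} is a product of elements of $V$, and $|u|$ is the length of a word
$u$. In the formulae below $u,v,w\in T$ and $a,b,c,z\in V$.

Suppose that $V$ carries a bilinear operation $[\,,\,]$ with $[a,a]=0$ and a
linear map $q\colon T\otimes T\otimes V\to V$ with
\begin{equation}\label{eq:norm}
q(1;v;z)=\epsilon(v)z,\qquad q(u;1;z)=\epsilon(u)z .
\end{equation}
Thus $q$ is a family of multilinear operations
$q(x_1\cdots x_m;y_1\cdots y_n;z)$ with $m,n\geq1$. These, together with
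$[\,,\,]$, will be called the \emph{basic operations}. Set
\begin{align*}
\langle u;a,b\rangle&=q(u;a;b)-q(u;b;a)-\epsilon(u)[a,b]\ \in V,\\
R(u;a,b)&=uab-uba+\sum u_{(1)}\langle u_{(2)};a,b\rangle\ \in T,
\end{align*}
and let $I\subset T$ be the span of all the elements $R(u;a,b)w$. Define a second
product on $T$ by recursion:
\begin{equation}\label{eq:star}
u*1=u,\qquad u*(vz)=\sum (u_{(1)}*v_{(1)})\,q(u_{(2)};v_{(2)};z).
\end{equation}
Finally, with $\cyc$ denoting the sum over the cyclic permutations of $a,b,c$, set
\begin{align*}
B(u;a,b,c)&=\cyc\Bigl(\langle ua;b,c\rangle
 +\sum\bigl\langle u_{(1)};\langle u_{(2)};a,b\rangle,c\bigr\rangle\Bigr),\\
E(u;v;a,b)&=q(u;va;b)-q(u;vb;a)+\sum q\bigl(u;v_{(1)};\langle v_{(2)};a,b\rangle\bigr)\\
&\qquad-\sum\bigl\langle u_{(1)}*v_{(1)};\,q(u_{(2)};v_{(2)};a),\,q(u_{(3)};v_{(3)};b)\bigr\rangle .
\end{align*}

\begin{definition}\label{def:sab}
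The module $V$ with the operations $[\,,\,]$ and $q$ is a Sabinin algebra if
\begin{enumerate}
\item[(S1)] $q(r;v;z)=0=q(u;r;z)$ for all $r\in I$;
\item[(S2)] $B(u;a,b,c)=0$;
\item[(S3)] $E(u;v;a,b)=0$.
\end{enumerate}
\end{definition}

Written out for words $u,v$ and for $r=R(u';a,b)w$ with $u',w$ words, these are
multilinear identities with integer coefficients. Note that (S1) implies
$\langle r;a,b\rangle=0$ for $r\in I$. This and (S2) are the identities of Sabinin
and Mikheev. We shall see in Section~\ref{subsec:equiv} that over a field of
characteristic zero our definition is equivalent to the usual one.

If $q(u;v;z)=\epsilon(u)\epsilon(v)z$, then $u*v=uv$, the axioms (S1) and (S3)
hold, and (S2) is the Jacobi identity. So Lie algebras are Sabinin algebras.

The next lemma does not use the axioms.

\begin{lemma}\label{lem:formulae}
The product $*$ makes $T$ a bialgebra. We have $u*z=uz$, and for words $u,v$ the
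difference $u*v-uv$ is a combination of words shorter than $uv$. Moreover,
\begin{gather}
\Delta\bigl(R(u;a,b)w\bigr)=\sum R(u_{(1)};a,b)w_{(1)}\otimes u_{(2)}w_{(2)}
 +u_{(1)}w_{(1)}\otimes R(u_{(2)};a,b)w_{(2)},\label{eq:coideal}\\
\cyc\Bigl(R(ua;b,c)-R(u;a,b)c+\sum R\bigl(u_{(1)};\langle u_{(2)};a,b\rangle,c\bigr)\Bigr)
 =\sum u_{(1)}B(u_{(2)};a,b,c),\label{eq:bianchi}\\
\begin{split}
u*R(v;a,b)&=\sum R\bigl(u_{(1)}*v_{(1)};\,q(u_{(2)};v_{(2)};a),\,q(u_{(3)};v_{(3)};b)\bigr)\\
&\qquad+\sum(u_{(1)}*v_{(1)})\,E(u_{(2)};v_{(2)};a,b).
\end{split}\label{eq:MC}
\end{gather}
\end{lemma}
\begin{proof}
The equalities $1*v=v$ and $u*z=uz$ and the claim about $u*v-uv$ follow from
\eqref{eq:norm} and \eqref{eq:star} by induction on $|v|$. The values of $q$ are
primitive in $T$, so the same induction gives
\[
\Delta(u*(vz))=\sum u_{(1)}*(v_{(1)}z)\otimes u_{(2)}*v_{(2)}
 +u_{(1)}*v_{(1)}\otimes u_{(2)}*(v_{(2)}z),
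\]
and $*$ is a coalgebra morphism. Formula \eqref{eq:coideal} holds because $ab-ba$
and the values of the brackets are primitive. Next,
\begin{align*}
R(ua;b,c)&=ua(bc-cb)+\sum u_{(1)}a\langle u_{(2)};b,c\rangle+\sum u_{(1)}\langle u_{(2)}a;b,c\rangle,\\
-R(u;a,b)c&=-u(ab-ba)c-\sum u_{(1)}\langle u_{(2)};a,b\rangle c,\\
\sum R(u_{(1)};\langle u_{(2)};a,b\rangle,c)&=\sum u_{(1)}\langle u_{(2)};a,b\rangle c
 -u_{(1)}c\langle u_{(2)};a,b\rangle+u_{(1)}\langle u_{(2)};\langle u_{(3)};a,b\rangle,c\rangle .
\end{align*}
In the cyclic sum only the last terms of the first and third lines survive, which
is \eqref{eq:bianchi}. Finally, \eqref{eq:star} gives
\begin{align*}
u*(vab)&=\sum(u_{(1)}*v_{(1)})\bigl(q(u_{(2)};v_{(2)};a)\,q(u_{(3)};v_{(3)};b)\bigr)
 +\sum(u_{(1)}*v_{(1)})\,q(u_{(2)};v_{(2)}a;b),\\
u*\sum v_{(1)}\langle v_{(2)};a,b\rangle&=\sum(u_{(1)}*v_{(1)})\,q(u_{(2)};v_{(2)};\langle v_{(3)};a,b\rangle).
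\end{align*}
Substituting these into $u*R(v;a,b)$, and expanding the right-hand side of
\eqref{eq:MC} with $\Delta(u*v)=\sum u_{(1)}*v_{(1)}\otimes u_{(2)}*v_{(2)}$, we
get \eqref{eq:MC}.
\end{proof}

\subsection{The Shestakov--Umirbaev operations}

Let $A$ be an algebra with the product $\cdot\,$. For a word
$u=x_1\cdots x_n\in T(A)$ write $\bar u=((x_1\cdot x_2)\cdots)\cdot x_n\in A$, with
$\bar u=1$ for the empty word. Put $[a,b]=a\cdot b-b\cdot a$ and, using
Lemma~\ref{lem:div}, define $q$ by
\begin{equation}\label{eq:q}
\bar u\cdot(\bar v\cdot z)=\sum\bigl(\overline{u_{(1)}}\cdot\overline{v_{(1)}}\bigr)\cdot q(u_{(2)};v_{(2)};z).
\end{equation}
This recursion expresses each basic operation as a non-associative polynomial with
integer coefficients, and \eqref{eq:norm} holds. For non-empty words $u,v$ the
element $-q(u;v;z)$ is the operation $p(u,v,z)$ of \cite{SU02}. For instance,
$-q(a;b;c)$ is the associator $(a,b,c)$.

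\begin{proposition}\label{prop:SU}
With these operations any algebra $A$ is a Sabinin algebra, and the map
$u\mapsto\bar u$ vanishes on $I$ and satisfies $\overline{u*v}=\bar u\cdot\bar v$.
If $A$ is a bialgebra, $\Prim A$ is a Sabinin subalgebra of $A$.
\end{proposition}
\begin{proof}
The equality $\overline{u*v}=\bar u\cdot\bar v$ follows from \eqref{eq:star} and
\eqref{eq:q} by induction on $|v|$. For $v=a$ and $z=b$ formula \eqref{eq:q} reads
\[ \bar u\cdot(a\cdot b)=\overline{uab}+\sum\overline{u_{(1)}}\cdot q(u_{(2)};a;b). \]
Antisymmetrizing in $a,b$ we get $\overline{R(u;a,b)}=0$, so $I$ is sent to zero.

Put $R(u;a,b)w$ in place of $u$ in \eqref{eq:q}. By \eqref{eq:coideal},
\[ 0=\sum\bigl(\overline{u_{(1)}w_{(1)}}\cdot\overline{v_{(1)}}\bigr)\cdot
 q\bigl(R(u_{(2)};a,b)w_{(2)};v_{(2)};z\bigr). \]
The uniqueness in Lemma~\ref{lem:div}, for $C=T^{\otimes3}$, gives the first half
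of (S1). The second half is proved in the same way. Evaluating \eqref{eq:bianchi}
and \eqref{eq:MC} in $A$ we obtain
\[ \sum\overline{u_{(1)}}\cdot B(u_{(2)};a,b,c)=0,\qquad
\sum\bigl(\overline{u_{(1)}}\cdot\overline{v_{(1)}}\bigr)\cdot E(u_{(2)};v_{(2)};a,b)=0, \]
and Lemma~\ref{lem:div} gives (S2) and (S3).

If $A$ is a bialgebra, the commutator of two primitive elements is primitive, and
$u\mapsto\bar u$ is a coalgebra morphism on $T(\Prim A)$. The second part of
Lemma~\ref{lem:div}, with $f(u\otimes v)=\bar u\cdot\bar v$ and
$g(u\otimes v)=\bar u\cdot(\bar v\cdot z)$, shows that $\Prim A$ is closed under $q$.
\end{proof}

\section{Enveloping bialgebras}

\subsection{The construction}

For a Sabinin algebra $V$ put $U(V)=T/I$, and let $\iota\colon V\to U(V)$ be the
natural map.

\begin{proposition}\label{prop:U}
The product $*$ descends to $U(V)$ and makes it an irreducible bialgebra. The map
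$\iota$ is a homomorphism of Sabinin algebras, and each homomorphism of Sabinin
algebras from $V$ to an algebra $A$ extends uniquely to a homomorphism of algebras
$U(V)\to A$. If $A$ is a bialgebra and $V$ is sent to $\Prim A$, the extension is a
homomorphism of bialgebras.
\end{proposition}
\begin{proof}
By \eqref{eq:coideal}, $I$ is a coideal. Let $r\in I$. We show that $r*v\in I$ by
induction on $|v|$. In
\[ r*(vz)=\sum(r_{(1)}*v_{(1)})\,q(r_{(2)};v_{(2)};z) \]
the terms with $r_{(2)}\in I$ vanish by (S1), and those with $r_{(1)}\in I$ lie in
$IV\subset I$. Next, we show that $u*r\in I$ for $r=R(v;a,b)w$ by induction on
$|w|$. For $w=1$ this is \eqref{eq:MC} together with (S3). For the inductive step,
expand $u*(rz)=\sum(u_{(1)}*r_{(1)})\,q(u_{(2)};r_{(2)};z)$ by \eqref{eq:coideal}
and use (S1). Thus $I$ is a two-sided ideal for $*$.

Since $u*z=uz$, the class of a word $u$ is the product $\bar u$ of the images of
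its letters. The relation $R(1;a,b)\in I$ says that $\iota$ preserves $[\,,\,]$.
By \eqref{eq:star} the map $\iota q$ satisfies \eqref{eq:q} in $U(V)$, so $\iota$
preserves $q$ by Lemma~\ref{lem:div}. A homomorphism $V\to A$ induces a map
$T(V)\to T(A)\to A$, which vanishes on $I$ and is multiplicative for $*$ by
Proposition~\ref{prop:SU}. The remaining claims hold because $\iota(V)$ generates
$U(V)$.
\end{proof}

We filter $U(V)$ by the length of words. By Lemma~\ref{lem:formulae} and the form
of $R$, the associated graded algebra is a quotient of $k[V]$. For a Lie algebra,
$U(V)$ is the usual enveloping algebra. In particular, $k[V]$ is the enveloping
algebra of $V$ with all basic operations equal to zero.

\subsection{The Poincar\'e--Birkhoff--Witt theorem}

Write $k[V]_n$ for the $n$th symmetric power of $V$, which is zero for $n<0$. If
$V$ is flat and $n\geq2$, the piece
\begin{equation}\label{eq:koszul}
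k[V]_{n-3}\otimes\Lambda^3V\longrightarrow k[V]_{n-2}\otimes\Lambda^2V
\longrightarrow k[V]_{n-1}\otimes V
\end{equation}
of the Koszul complex is exact. This is standard for free modules of finite rank,
and each flat module is a filtered colimit of these \cite{La69}.

\begin{theorem}\label{thm:PBW}
If a Sabinin algebra $V$ is a flat $k$-module, the map
$k[V]\to\operatorname{gr}U(V)$ is an isomorphism. In particular, $\iota$ is injective.
\end{theorem}
\begin{proof}
Let $T_n$ be the span of the words of length at most $n$, let $I_n$ be the span of
the $R(u;a,b)w$ with $|u|+|w|+2\leq n$, and put $U_n=T_n/I_n$, with $U_n=0$ for
$n<0$. Then $U(V)$ is the colimit of the $U_n$, and the cokernel of
$U_{n-1}\to U_n$ is $k[V]_n$. It suffices to prove that $U_{n-1}\to U_n$ is
injective. This is clear for $n\leq1$. Let $n\geq2$ and assume that
$U_{n-2}\to U_{n-1}$ is injective.

Identify $T_n$ with $k\oplus(T_{n-1}\otimes V)$. For $r\in I_{n-2}$ we have
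$R(r;a,b)\in I_{n-1}V$, by \eqref{eq:coideal} and (S1). Therefore
$u\otimes(a\wedge b)\mapsto R(u;a,b)$ induces a map
\[ \partial_n\colon U_{n-2}\otimes\Lambda^2V\to U_{n-1}\otimes V, \]
and $U_n=k\oplus\operatorname{coker}\partial_n$. On the top quotients,
$\partial_n$ induces the second map of \eqref{eq:koszul}. For $u\in T_{n-3}$ the
element
\begin{equation}\label{eq:cycle}
\cyc\Bigl(ua\otimes(b\wedge c)+\sum u_{(1)}\otimes\bigl(\langle u_{(2)};a,b\rangle\wedge c\bigr)\Bigr)
\end{equation}
of $U_{n-2}\otimes\Lambda^2V$ lies in the kernel of $\partial_n$, by
\eqref{eq:bianchi} and (S2). The images of these elements in
$k[V]_{n-2}\otimes\Lambda^2V$ span the image of the first map of \eqref{eq:koszul}.

The map $j\colon U_{n-2}\otimes V\to U_{n-1}\otimes V$ is injective because $V$ is
flat. Suppose that $j(y)=\partial_n\xi$; we must show that $y$ is in the image of
$\partial_{n-1}$. The image of $\xi$ in $k[V]_{n-2}\otimes\Lambda^2V$ is a cycle of
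\eqref{eq:koszul}, hence a boundary. Subtracting from $\xi$ a combination of the
elements \eqref{eq:cycle}, we may assume that $\xi$ is the image of some
$\xi'\in U_{n-3}\otimes\Lambda^2V$. Then $j(y)=j(\partial_{n-1}\xi')$, and so
$y=\partial_{n-1}\xi'$.
\end{proof}

Suppose that $V$ is free, with a totally ordered basis $\{e_i\}$. For a multi-index
$\alpha$ let $e^\alpha\in U(V)$ be the class of the non-decreasing word that
contains $e_i$ exactly $\alpha_i$ times. By the theorem the $e^\alpha$ form a basis
of $U(V)$. Subwords of a non-decreasing word are non-decreasing, so
\begin{equation}\label{eq:binom}
\Delta e^\alpha=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}e^\beta\otimes e^{\alpha-\beta}.
\end{equation}
Hence $\Prim U(V)=V$ if $k$ is torsion-free as an abelian group, while over a field
of characteristic $p$ the space $\Prim U(V)$ is spanned by the $e_i^{p^j}$, $j\geq0$.

Call a linear map $\lambda\colon U(V)\to V$ a \emph{retraction} if $\lambda(1)=0$
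and $\lambda\iota=\Id$. A retraction exists if and only if $\iota$ embeds $V$ as a
direct summand.

\begin{corollary}\label{cor:split}
A retraction exists if $V$ is projective, and also for any $V$ if $k\supset\Q$.
\end{corollary}
\begin{proof}
If $V$ is projective, so are the $k[V]_n$, and the filtration on $U(V)$ splits.

Let $k\supset\Q$. For Sabinin algebras over $\Q$, Theorem~\ref{thm:PBW} shows that
the symmetrization $\Q[V]\to U(V)$ is a natural isomorphism of vector spaces. Its
inverse, followed by the projection to $V$, is a natural retraction $\lambda$. By
naturality, $\lambda(\overline{x_1\cdots x_n})$ is the value at $x_1,\dots,x_n$ of a
fixed element of the free Sabinin algebra over $\Q$. This element is multilinear,
since $\lambda$ commutes with rescalings of the free generators. Now regard a
Sabinin algebra $V$ over $k$ as one over $\Q$. The expressions
$\lambda(\overline{x_1\cdots x_n})$ are $k$-multilinear, so they define a $k$-linear
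map $T(V)\to V$. It vanishes on the elements $R(u;a,b)w$ and gives a retraction.
\end{proof}

\subsection{Free Sabinin algebras}

Let $\Sab_k\langle X\rangle$ be the free Sabinin algebra and $k\{X\}$ the free
non-associative algebra on a set $X$. Both are graded by multidegree. The universal
properties give $U(\Sab_k\langle X\rangle)=k\{X\}$, with the elements of $X$
primitive. The elements of $k\{X\}$ in the image of $\Sab_k\langle X\rangle$ will be
called \emph{Sabinin polynomials}.

\begin{theorem}\label{thm:free}
\leavevmode
\begin{enumerate}
\item For every $k$ the map $\Sab_k\langle X\rangle\to k\{X\}$ is injective. That
is, every identity satisfied by the basic operations in all $k$-algebras follows
from $[a,a]=0$ and {\rm(S1)--(S3)}.
\item Every primitive element of $\Z\{X\}$ is a Sabinin polynomial.
\item If $k$ is a field of characteristic $p$, a multihomogeneous primitive element
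of $k\{X\}$ whose degree in some variable is prime to $p$ is a Sabinin polynomial.
\end{enumerate}
\end{theorem}
\begin{proof}
The axioms are stable under extension and restriction of scalars, so
$\Sab_k\langle X\rangle=k\otimes\Sab_\Z\langle X\rangle$. In each multidegree the
map $\Sab_\Z\langle X\rangle\to\Z\{X\}$ is a homomorphism $M\to N$ of finitely
generated abelian groups with $N$ free. By Theorem~\ref{thm:PBW} for $k=\Fp$, it is
injective modulo every prime $p$. The torsion subgroup of $M$ is a direct summand
that is sent to zero, so it vanishes modulo every prime and is trivial. Then no
elementary divisor of $M\to N$ is divisible by a prime, and $M\to N$ is a split
injection. This proves (1) and shows that $\Sab_\Z\langle X\rangle$ is a free
abelian group. Now (2) and (3) follow from the description of $\Prim U(V)$ after
\eqref{eq:binom}, for a multihomogeneous basis $\{e_i\}$ of the free Sabinin
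algebra: when $j\geq1$, the multidegree of $e_i^{p^j}$ is divisible by $p$.
\end{proof}

In particular, a Sabinin polynomial has a well-defined value on elements of any
Sabinin algebra. Part (2) is the integral form of the description of primitive
elements in \cite{SU02}.

\section{Formal multiplications and Sabinin algebras}

\subsection{Formal maps}

In characteristic zero a coalgebra morphism $k[V]\to k[W]$ is determined by its
composition with the projection $\pi_W\colon k[W]\to W$. In general this is false,
and we have to single out a class of morphisms for which it is true.

By a \emph{framed bialgebra} $(C,V)$ we mean an irreducible bialgebra $C$ with a
linear map $V\to\Prim C$, which we omit from the notation. The basic example is
$(U(V),V)$ and, in particular, $(k[V],V)$. The tensor product of $(C,V)$ and $(D,W)$
is framed by $V\oplus W$; note that $k[V]\otimes k[W]=k[V\oplus W]$.

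\begin{definition}
A coalgebra morphism $f\colon(C,V)\to(D,W)$ is differentiable if there is a linear
map $df\colon C\otimes V\to W$ such that
\[ f(\mu\cdot z)=\sum f(\mu_{(1)})\cdot df(\mu_{(2)},z)\qquad\text{for all }\mu\in C,\ z\in V. \]
\end{definition}

A homomorphism of bialgebras that extends a linear map $V\to W$ is differentiable.

\begin{lemma}\label{lem:diff}
Compositions and tensor products of differentiable morphisms are differentiable. If
$f\colon(C,V)\to(D,V)$ is bijective and differentiable with $df(1,z)=z$, then
$f^{-1}$ is differentiable.
\end{lemma}
\begin{proof}
Take $d(gf)(\mu,z)=\sum dg\bigl(f(\mu_{(1)}),df(\mu_{(2)},z)\bigr)$ and
$d(f\otimes g)(\mu\otimes\nu,(z,z'))=\bigl(\epsilon(\nu)df(\mu,z),\epsilon(\mu)dg(\nu,z')\bigr)$.
For the last claim, let $e$ be the convolution inverse of $df$, considered as a map
$C\to\End(V)$. Then
\[ f\Bigl(\sum\mu_{(1)}\cdot e(\mu_{(2)},z)\Bigr)
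=\sum f(\mu_{(1)})\cdot df\bigl(\mu_{(2)},e(\mu_{(3)},z)\bigr)=f(\mu)\cdot z, \]
so we can take $d(f^{-1})(\nu,z)=e(f^{-1}(\nu),z)$.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $V$ be a Sabinin algebra, $W$ a module and $\lambda\colon U(V)\to W$ a linear
map with $\lambda(1)=0$. There is a unique differentiable morphism
$\lambda'\colon U(V)\to k[W]$ with $\pi_W\lambda'=\lambda$. If $W=V$ and $\lambda$
is a retraction, then $\lambda'$ is bijective and its inverse is differentiable.
\end{proposition}
\begin{proof}
Applying $\pi_W$ to the definition of differentiability we find
$d\lambda'(\mu,z)=\lambda(\mu\cdot z)$. So, lifting $\lambda$ and $\lambda'$ to $T$,
we must have
\begin{equation}\label{eq:prime}
\lambda'(1)=1,\qquad\lambda'(uz)=\sum\lambda'(u_{(1)})\,\lambda(u_{(2)}z).
\end{equation}
This proves uniqueness. Conversely, \eqref{eq:prime} defines a map $T\to k[W]$ with
$\pi_W\lambda'=\lambda$. It is a coalgebra morphism by induction on the length,
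since the values of $\lambda$ are primitive. We have
\[ \lambda'(uab)=\sum\lambda'(u_{(1)})\,\lambda(u_{(2)}a)\,\lambda(u_{(3)}b)
 +\sum\lambda'(u_{(1)})\,\lambda(u_{(2)}ab), \]
and the first sum is symmetric in $a$ and $b$. Hence
$\lambda'(R(u;a,b))=\sum\lambda'(u_{(1)})\,\lambda(R(u_{(2)};a,b))=0$. By
\eqref{eq:coideal}, \eqref{eq:prime} and induction on $|w|$, the map $\lambda'$
vanishes on all the $R(u;a,b)w$. So it descends to $U(V)$, where it is
differentiable by \eqref{eq:prime}.

If $\lambda$ is a retraction, $\lambda'$ sends a word $x_1\cdots x_n$ to the product
of the $x_i$ plus terms of lower degree. Thus the surjection
$k[V]\to\operatorname{gr}U(V)$ followed by $\operatorname{gr}\lambda'$ is the
identity. Hence $\operatorname{gr}\lambda'$ and $\lambda'$ are bijective, and
Lemma~\ref{lem:diff} applies.
\end{proof}

As in \cite{MP10}, a \emph{formal map} from a module $V$ to a module $W$ is a linear
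map $\theta\colon k[V]\to W$ with $\theta(1)=0$. By Proposition~\ref{prop:prime},
formal maps correspond bijectively to differentiable morphisms
$\theta'\colon k[V]\to k[W]$, and so they can be composed. Solving \eqref{eq:prime}
gives
\[ \theta'(x_1\cdots x_n)=\sum_P\ \prod_{S\in P}\theta\Bigl(\prod_{i\in S}x_i\Bigr), \]
where $P$ runs over the partitions of the set $\{1,\dots,n\}$. In characteristic
zero this is the map $\theta'$ of \cite{MP10}. In coordinates, $\theta$ is the
divided power (or Hurwitz) series $\sum\theta(e^\alpha)\,x^\alpha/\alpha!$, and the
displayed formula is the rule of Fa\`a di Bruno for substituting such series;
compare \cite{KP00}.

\subsection{The Sabinin algebra of a formal loop}

A \emph{formal loop} on a module $V$ is a formal map
$F\colon k[V]\otimes k[V]\to V$ with $F(\mu\otimes1)=\pi_V(\mu)=F(1\otimes\mu)$. A
homomorphism from $F$ to a formal loop $H$ on $W$ is a formal map $\theta$ with
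$\theta F'=H(\theta'\otimes\theta')$. By the uniqueness in
Proposition~\ref{prop:prime}, the product $\mu\cdot\nu=F'(\mu\otimes\nu)$ has $1$ as
its unit, and $\theta$ is a homomorphism if and only if $\theta'$ is
multiplicative. The coalgebra $k[V]$ with this product is the \emph{bialgebra of
distributions} $k[F]$. It is framed by $V$.

\begin{proposition}\label{prop:tangent}
The identity map $k[F]\to k[V]$ and its inverse are differentiable. The submodule
$V$ is a Sabinin subalgebra $\fs(F)$ of $k[F]$, and the natural map
$U(\fs(F))\to k[F]$ is an isomorphism of bialgebras.
\end{proposition}
\begin{proof}
By \eqref{eq:prime} applied to $F'$,
\[ \mu\cdot z=\sum\mu_{(1)}F(\mu_{(2)}\otimes z), \]
with the product of the symmetric algebra on the right. Since $F(1\otimes z)=z$, the
first claim follows from Lemma~\ref{lem:diff}. The same formula gives
$[a,b]=F(a\otimes b)-F(b\otimes a)\in V$.

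By the first claim and Lemma~\ref{lem:diff}, the product
$m\colon k[F]\otimes k[F]\to k[F]$ is differentiable. In particular,
\[ \mu\cdot(\nu\cdot z)=\sum(\mu_{(1)}\cdot\nu_{(1)})\cdot dm\bigl(\mu_{(2)}\otimes\nu_{(2)},(0,z)\bigr). \]
Comparing with \eqref{eq:q} we see that
$q(u;v;z)=dm(\bar u\otimes\bar v,(0,z))\in V$ for $u,v\in T(V)$. So $V$ is a
subalgebra.

The homomorphism of bialgebras $U(\fs(F))\to k[F]$ is differentiable, also as a map
to $k[V]$, and is the identity on $V$. Hence it is of the form $\lambda'$ for a
retraction $\lambda$, and it is bijective by Proposition~\ref{prop:prime}.
\end{proof}

If $\theta\colon F\to H$ is a homomorphism, then $\theta'$ is a homomorphism of
algebras that sends $V$ to $W$. So $\fs$ is a functor.

\subsection{The equivalence of categories}\label{subsec:equiv}

\begin{theorem}\label{thm:main}
Let $k$ be any commutative ring.
\begin{enumerate}
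\item The functor $\fs$ from formal loops to Sabinin algebras is fully faithful.
\item A Sabinin algebra $V$ is isomorphic to some $\fs(F)$ if and only if $\iota$
embeds $V$ into $U(V)$ as a direct summand.
\item The functor $\fs$ is an equivalence between formal loops on projective modules
and Sabinin algebras on projective modules. If $k$ is a field or contains $\Q$, it
is an equivalence between all formal loops and all Sabinin algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Propositions~\ref{prop:U} and \ref{prop:tangent}, a homomorphism
$\fs(F)\to\fs(H)$ extends uniquely to a homomorphism of algebras
$f\colon k[F]\to k[H]$. It is a homomorphism of bialgebras, hence differentiable. By
Proposition~\ref{prop:tangent} it is also differentiable as a map $k[V]\to k[W]$.
So $f=\theta'$ for a unique formal map $\theta$, and $\theta$ is a homomorphism since
$f$ is multiplicative.

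(2) The condition is necessary by Proposition~\ref{prop:tangent}. Conversely, let
$\lambda\colon U\to V$ be a retraction, where $U=U(V)$, and identify $V$ with its
image in $U$. We claim that the product $m\colon U\otimes U\to U$ is differentiable.
By Lemma~\ref{lem:div} there are unique linear maps
$d_1,d_2\colon U\otimes U\otimes V\to U$ with
\begin{align*}
(\mu\cdot z)\cdot\nu&=\sum(\mu_{(1)}\cdot\nu_{(1)})\cdot d_1(\mu_{(2)},\nu_{(2)},z),\\
\mu\cdot(\nu\cdot z)&=\sum(\mu_{(1)}\cdot\nu_{(1)})\cdot d_2(\mu_{(2)},\nu_{(2)},z),
\end{align*}
and we need their values to lie in $V$. For words $u,v$ the element
$d_i(\bar u,\bar v,z)$ is obtained by substitution from the element of $\Z\{X\}$
defined by the same formula. The latter is primitive by Lemma~\ref{lem:div}, so it
is a Sabinin polynomial by Theorem~\ref{thm:free}(2). This proves the claim.

By Proposition~\ref{prop:prime} and Lemma~\ref{lem:diff}, the morphism
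\[ \lambda'\circ m\circ\bigl((\lambda')^{-1}\otimes(\lambda')^{-1}\bigr)\colon k[V]\otimes k[V]\to k[V] \]
is differentiable, and it has $1$ as its unit. So it equals $F'$ for a formal loop
$F$. Then $\lambda'\colon U\to k[F]$ is an isomorphism of algebras which is the
identity on $V$, and $\fs(F)=V$.

(3) follows from (1), (2) and Corollary~\ref{cor:split}.
\end{proof}

The condition in (2) is not automatic. For each prime $p$, Cohn \cite{Co63}
constructed a Lie algebra over a commutative ring of characteristic $p$ that does
not embed into its enveloping algebra. It is a Sabinin algebra that comes from no
formal loop.

Over torsion-free rings, such as $\Z$ or $\Z_p$, differentiability is automatic and
we recover all three sides of the correspondence.

\begin{corollary}\label{cor:three}
If $k$ is torsion-free as an abelian group, the following categories are equivalent:
formal loops on projective modules; Sabinin algebras on projective modules;
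bialgebras isomorphic, as coalgebras, to $k[V]$ with $V$ projective.
\end{corollary}
\begin{proof}
It suffices to show that any coalgebra morphism $f\colon k[V]\to k[W]$ with $W$
projective equals $(\pi_Wf)'$. We have $\Prim k[W]=W$, since $k[W]$ is torsion-free
and the $(n-1,1)$-component of the coproduct followed by the product is
multiplication by $n$ on $k[W]_n$. If $f$ and $(\pi_Wf)'$ agree in degrees less than
$n$, their difference takes primitive values on $k[V]_n$. It is annihilated by
$\pi_W$, so it vanishes.
\end{proof}

\begin{remark}
Over a field of characteristic zero every irreducible bialgebra is isomorphic to
some $k[V]$ as a coalgebra \cite[Theorem~3.2]{SU02}. So $\Prim$ is an equivalence
from irreducible bialgebras to Sabinin algebras in our sense. By
\cite[Section~4.3]{MP10} it is also an equivalence to Sabinin algebras in the usual
sense, whose operations are the $\langle u;a,b\rangle$ and the symmetrizations of
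$-q$. Hence passing from $q$ to these operations identifies the two notions.
\end{remark}

\section{Irreducible bialgebras and restricted Sabinin algebras}

From now on $k$ is a field of characteristic $p>0$. Powers are left-normed:
$x^{n+1}=x^n\cdot x$.

\subsection{The $p$-map}

If $x$ is primitive, then $\Delta x^n=\sum\binom ni x^i\otimes x^{n-i}$, so $x^p$ is
primitive. Let $\omega(y_1,\dots,y_r)$ be a basic operation; note that $r\geq2$. The
elements
\[ L(x,y)=(x+y)^p-x^p-y^p,\qquad
\omega^{(i)}(y_1,\dots,y_r)=\omega(y_1,\dots,y_i^p,\dots,y_r) \]
of the free non-associative algebra over $\Fp$ are primitive. Each multihomogeneous
component of each of them has degree prime to $p$ in some variable. By
Theorem~\ref{thm:free}(3) they are Sabinin polynomials, so they can be evaluated in
any Sabinin algebra over $k$.

\begin{definition}
A restricted Sabinin algebra is a Sabinin algebra $V$ with a map
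$x\mapsto x^{[p]}$ from $V$ to itself such that
\begin{enumerate}
\item[(R1)] $(tx)^{[p]}=t^px^{[p]}$ for $t\in k$, and
$(x+y)^{[p]}=x^{[p]}+y^{[p]}+L(x,y)$;
\item[(R2)] $\omega(y_1,\dots,y_i^{[p]},\dots,y_r)=\omega^{(i)}(y_1,\dots,y_r)$ for
each basic operation $\omega$ and each $i$.
\end{enumerate}
\end{definition}

For Lie algebras this is Jacobson's definition. When $p=2$ we have $L(x,y)=[x,y]$,
and the first of the identities (R2) is
\[ [x^{[2]},y]=[x,[x,y]]+q(x;x;y)+q(x;y;x)+q(y;x;x). \]
Any algebra is a restricted Sabinin algebra with $x^{[p]}=x^p$, and the primitive
elements of a bialgebra form a restricted subalgebra.

\subsection{The restricted enveloping algebra}

Let $V$ be a restricted Sabinin algebra. For $x\in V$ put
$\xi(x)=x^p-x^{[p]}\in U(V)$. This element is primitive. By (R1) the map $\xi$ is
additive, and $\xi(tx)=t^p\xi(x)$.

\begin{lemma}\label{lem:central}
Each $\xi=\xi(x)$ is central:
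$\mu\cdot(\nu\cdot\xi)=(\mu\cdot\nu)\cdot\xi=(\mu\cdot\xi)\cdot\nu$ for all
$\mu,\nu\in U(V)$.
\end{lemma}
\begin{proof}
By (R2), a basic operation of the algebra $U(V)$ vanishes when one of its arguments
is $\xi$ and the others are in $V$. Together with \eqref{eq:norm} this gives, for
$u,v\in T(V)$ and $a\in V$,
\[ q(u;v;\xi)=\epsilon(u)\epsilon(v)\xi,\qquad q(u\xi;v;a)=0,\qquad\langle u;\xi,a\rangle=0. \]
The first of these and \eqref{eq:q} give the first equality of the lemma. The third
and $\overline{R(u;\xi,a)}=0$ give $(\mu\cdot\xi)\cdot a=(\mu\cdot a)\cdot\xi$. We
prove $(\bar u\cdot\xi)\cdot\bar v=(\bar u\cdot\bar v)\cdot\xi$ by induction on
$|v|$. Applying \eqref{eq:q} to the word $u\xi$ and using $q(u\xi;v;a)=0$, we get
\begin{align*}
(\bar u\cdot\xi)\cdot(\bar v\cdot a)
&=\sum\bigl((\overline{u_{(1)}}\cdot\xi)\cdot\overline{v_{(1)}}\bigr)\cdot q(u_{(2)};v_{(2)};a)\\
&=\sum\bigl((\overline{u_{(1)}}\cdot\overline{v_{(1)}})\cdot\xi\bigr)\cdot q(u_{(2)};v_{(2)};a)
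=\bigl(\bar u\cdot(\bar v\cdot a)\bigr)\cdot\xi ,
\end{align*}
where the last step uses $q(u_{(2)};v_{(2)};a)\in V$.
\end{proof}

Let $\fu(V)$ be the quotient of $U(V)$ by the ideal generated by the $\xi(x)$. By
Proposition~\ref{prop:U}, homomorphisms of restricted Sabinin algebras from $V$ to
an algebra $A$ correspond to homomorphisms of algebras $\fu(V)\to A$. Fix a totally
ordered basis $\{e_i\}$ of $V$, and call a multi-index $\alpha$ \emph{reduced} if all
$\alpha_i<p$.

\begin{proposition}\label{prop:rPBW}
The algebra $\fu(V)$ is an irreducible bialgebra. The $e^\alpha$ with $\alpha$
reduced form a basis of it, and $\Prim\fu(V)=V$ as restricted Sabinin algebras.
\end{proposition}
\begin{proof}
Put $\xi_i=\xi(e_i)$. By Lemma~\ref{lem:central}, the right multiplications by the
$\xi_i$ commute with all left and right multiplications, and in particular with each
other. So the ideal in question is $J=\sum_iU(V)\cdot\xi_i$. It is a coideal since
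the $\xi_i$ are primitive. Let $e^\alpha\xi^\beta$ be the result of multiplying
$e^\alpha$ by each $\xi_i$ exactly $\beta_i$ times. Its leading term in
$\operatorname{gr}U(V)=k[V]$ is the monomial with the exponent $\alpha+p\beta$. Hence
the $e^\alpha\xi^\beta$ with $\alpha$ reduced form a basis of $U(V)$, and those with
$\beta\neq0$ form a basis of $J$. The claim about $\Prim\fu(V)$ follows from
\eqref{eq:binom} and the relation $x^p=x^{[p]}$.
\end{proof}

\subsection{The equivalence of categories}

A coalgebra $C$ has \emph{height at most one} if $f^p=0$ in the convolution algebra
$C^*$ for each $f$ with $f(1)=0$.

\begin{theorem}\label{thm:MM}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item For any irreducible bialgebra $W$ the natural map $\fu(\Prim W)\to W$ is
injective, and its image is the largest subcoalgebra of $W$ of height at most one.
In particular, $W$ has height at most one if and only if it is generated by its
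primitive elements.
\item The functors $\Prim$ and $\fu$ are mutually inverse equivalences between
irreducible bialgebras of height at most one and restricted Sabinin algebras.
\item The functor $\Prim$ is not fully faithful on any larger full subcategory of
irreducible bialgebras.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $V=\Prim W$, let $W'$ be the image of $\fu(V)$, and keep the notation
$e^\alpha$ for the images of the basis elements. Choose $f_i\in W^*$ with $f_i(1)=0$
and $f_i(e_j)=\delta_{ij}$, and let $f^\beta$ be the convolution product
$\prod f_i^{\beta_i}$. By \eqref{eq:binom},
\begin{equation}\label{eq:dual}
f^\beta(e^\alpha)=\alpha!\,\delta_{\alpha\beta}\qquad\text{if }|\beta|\geq|\alpha|.
\end{equation}
For reduced $\alpha$ we have $\alpha!\neq0$. So the $e^\alpha$ with $\alpha$ reduced
are linearly independent in $W$, and the map is injective.

If $f(1)=0$ and $u$ is a word in $V$, then $f^p(\bar u)$ is a sum over the ordered
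decompositions of the set of positions in $u$ into $p$ non-empty subsets. The group
$\Z/p$ permutes these decompositions freely and preserves the summands. So
$f^p(\bar u)=0$, and $W'$ has height at most one.

Let $H\subset W$ be the subspace annihilated by all products $f^pg$ with
$f,g\in W^*$ and $f(1)=0$. It contains every subcoalgebra of height at most one, and
in particular $W'$. We show by induction on $n$ that $w\in H$ lies in $W'$ if
$\delta_{n+1}w=0$. For $n=0$ we have $w\in k1$. For $n\geq1$ the condition
$\delta_{n+1}w=0$ says that $\delta_nw$ is primitive in each tensor factor, that is,
$\delta_nw\in V^{\otimes n}$. Its coefficient at $e_{i_1}\otimes\dots\otimes e_{i_n}$
is $(f_{i_1}\cdots f_{i_n})(w)$. Put
\[ w'=w-\sum_{|\alpha|=n,\ \alpha\text{ reduced}}\frac{f^\alpha(w)}{\alpha!}\,e^\alpha ; \]
the sum is finite. Then $w'\in H$ and $\delta_{n+1}w'=0$. For $|\beta|=n$ we have
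$f^\beta(w')=0$: by \eqref{eq:dual} if $\beta$ is reduced, and by the definition of
$H$ otherwise. Hence $\delta_nw'=0$, and $w'\in W'$ by induction.

(2) The natural maps $V\to\Prim\fu(V)$ and $\fu(\Prim W)\to W$ are isomorphisms, by
Proposition~\ref{prop:rPBW} and by (1).

(3) If $W$ is not of height at most one, the inclusion $\fu(\Prim W)\to W$ is not an
isomorphism, although it induces an isomorphism on primitive elements.
\end{proof}

\begin{remark}
Let $\mathcal S(n)$ be the space of multilinear Sabinin polynomials in $n$ variables.
By Theorem~\ref{thm:free}(3) it is the kernel of the multilinear part of $\delta_2$,
which is a map between free modules over the symmetric group $S_n$. On the tensor
product of a free module with any module the norm identifies coinvariants with
invariants, and taking invariants commutes with kernels. Hence for a vector space $Y$
\[ \Prim k\{Y\}=\bigoplus_{n\geq 1}\bigl(\mathcal S(n)\otimes Y^{\otimes n}\bigr)^{S_n}. \]
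By Proposition~\ref{prop:rPBW} and the universal properties, the left-hand side is
the free restricted Sabinin algebra on $Y$. The right-hand side is the free
$\mathcal S$-algebra with divided powers in the sense of Fresse \cite{Fr00}. So
Theorem~\ref{thm:MM} has the form proposed in \cite[Section~12]{Lo11}, for the triple
made of the commutative, magmatic and Sabinin operads.
\end{remark}

\section{Power series loops}

In characteristic $p$ divided power series and ordinary power series give different
theories. An $n$-dimensional \emph{power series loop} is an $n$-tuple $F(x,y)$ of
elements of $k[[x_1,\dots,x_n,y_1,\dots,y_n]]$ with $F(x,0)=x$ and $F(0,y)=y$.
Homomorphisms are given by power series without constant term. The continuous dual
$D(F)$ of $k[[x]]$ is an irreducible bialgebra whose product is dual to the
substitution $x\mapsto F(x,y)$. The \emph{tangent algebra} of $F$ is the
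$n$-dimensional restricted Sabinin algebra $\Prim D(F)$.

\begin{theorem}\label{thm:lie3}
Every restricted Sabinin algebra $V$ of finite dimension $n$ is the tangent algebra of
a power series loop, which can be chosen polynomial of degree less than $p$ in each
variable. Moreover, $V$ embeds into an algebra of dimension $p^n$.
\end{theorem}
\begin{proof}
The second claim follows from Proposition~\ref{prop:rPBW}. By \eqref{eq:dual} and
Theorem~\ref{thm:MM}, the algebra $O=\fu(V)^*$ is
$k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. The dual of the product of $\fu(V)$ is a
homomorphism $O\to O\otimes O$. Let $F_i(x,y)$ be the polynomial of degree less than
$p$ in each variable that represents the image of $x_i$. Since $1$ is the unit of
$\fu(V)$, we have $F(x,0)=x$ and $F(0,y)=y$. The surjection $k[[x]]\to O$ is
compatible with the substitution $x\mapsto F(x,y)$, so its dual embeds $\fu(V)$ into
$D(F)$ as a subbialgebra. Both have $n$-dimensional spaces of primitive elements, and
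therefore $\Prim D(F)=V$.
\end{proof}

Thus Ado's theorem holds for the tangent algebra of every power series loop in
characteristic $p$. In characteristic zero it fails \cite[Section~6]{MP10}.

The tangent algebra does not determine a power series loop. For example, $x+y$ and
$x+y+x^py^p$ induce the same product on the dual of $k[x]/(x^p)$, and only the first
of them is associative. No choice of additional operations can turn the tangent space
into an equivalence.

\begin{proposition}\label{prop:nofunctor}
There is no faithful functor from power series loops over $k$ to vector spaces over
$k$ that preserves dimensions.
\end{proposition}
\begin{proof}
Such a functor would embed the monoid of endomorphisms of the loop $x+y$ into the
multiplicative monoid of $k$. The former contains all the series $\sum t_jx^{p^j}$. It
is infinite, which excludes $k=\Fp$. If $k\neq\Fp$, it is not commutative: $tx$ and
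$x^p$ do not commute when $t^p\neq t$.
\end{proof}

\subsection{Some examples}

Let $V=ke$ be one-dimensional and $[e,e]=0$. For any choice of $q$ we have
$\langle u;e,e\rangle=0$ and $I=0$, and the axioms hold. So one-dimensional Sabinin
algebras are given by arbitrary scalars $c_{mn}$, $m,n\geq1$, with
$q(e^m;e^n;e)=c_{mn}e$; here $e^m$ denotes a word.

Over $\Fp$ there are uncountably many such families, but only countably many pairs
consisting of a finite-dimensional algebra and an element of it. Hence Ado's theorem
fails in characteristic $p$ for Sabinin algebras without a $p$-map, even in dimension
one.

The same examples show that the usual form of the definition of a Sabinin algebra
cannot be kept.

\begin{proposition}\label{prop:multi}
There is a Sabinin algebra over $k$ with a non-zero basic operation on which all the
brackets $\langle u;a,b\rangle$ vanish, and so does every multilinear primitive element
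$\Phi(x_1,\dots,x_m;y_1,\dots,y_n)$ of $k\{X\}$, $m,n\geq1$, that is symmetric in the
$x_i$ and in the $y_j$.
\end{proposition}
\begin{proof}
Take $V=ke$ with $c_{pp}=1$ and all the other $c_{mn}$ equal to zero. The brackets
vanish. By Theorem~\ref{thm:free}(3), $\Phi$ is a Sabinin polynomial. If $m+n\leq2p$,
it involves only basic operations with at most $2p$ arguments, and these vanish on
$V$. Otherwise $m!\,n!=0$ in $k$. The group $S_m\times S_n$ acts freely on multilinear
monomials, so $\Phi$ is a linear combination of sums over orbits of size $m!\,n!$. Each
such sum vanishes in $U(V)$ when all the arguments are equal to $e$.
\end{proof}

By Theorem~\ref{thm:main}, this algebra comes from a formal loop that is not isomorphic
to $x+y$. The brackets and a symmetric multioperator, however chosen, do not
distinguish the two loops.

\end{document}
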